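\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rng}{\mathrm{rng}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Analytic conditions and actionable forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zapletal proved that the quotient poset of every actionable $\sigma$-ideal is proper. I give a short proof of this theorem in its full generality. The proof is a single Baire category argument with analytic sets as conditions. It uses no effective descriptive set theory, no generic extensions and no absoluteness.
\end{abstract}

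\section{Introduction}

This note gives a short classical proof of the main properness theorem of Zapletal's paper \cite{hyper}. The theorem concerns $\sigma$-ideals of the following kind.

\begin{definition}
Fix a Polish space $X$.
\begin{enumerate}
\item Subsets $G$ of $X^{\leq\omega}$ are called \emph{hypergraphs}. The sequences in $G$ are its \emph{edges}, and the entries of an edge are its \emph{vertices}.
\item A set $C\subset X$ is a \emph{$G$-anticlique} if each edge of $G$ has a vertex outside $C$.
\item For a countable family $\cG$ of hypergraphs, $I_\cG$ consists of the sets covered by countably many Borel sets, each a $G$-anticlique for some $G\in\cG$.
\end{enumerate}
\end{definition}

Suppose that the hypergraphs in $\cG$ are analytic, that a Borel action of a countable group permutes them, and that each edge stays within one orbit. Then $I=I_\cG$ is called actionable, and \cite[Theorem 2.2]{hyper} says that the poset $P_I$ of Borel $I$-positive sets is proper. Particular cases can be handled by fusion of trees; see \cite{memoir} for the Silver and $E_0$ ideals and \cite{gg} for the translates of the graph $G_0$. The only earlier proof of the general theorem known to me is the original one.

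That proof has two layers. The upper layer passes from a condition $A$ to the set of vertices of edges inside $A$, and observes that an edge through a generic point consists of generic points. It takes place in a generic extension, and returns to the ground model through Mostowski absoluteness and a second countable model. The set of vertices is only analytic, however, so it need not be a condition. The lower layer repairs this with a density theorem: every analytic $I$-positive set has a Borel $I$-positive subset \cite[Theorem 6.1(2)]{hyper}. This is the deeper part. It needs effective reflection, the coding of $\Delta^1_1$ sets, and a separate genericity argument with the Gandy--Harrington forcings on $X$ and on $X^\omega$.

The point of this note is that the density theorem need not be proved beforehand. Admit all analytic $I$-positive sets as conditions. The set of vertices is then a condition as it stands. Moreover, the master conditions which the argument produces are automatically Borel, so the density of the Borel conditions comes out together with properness. The only theorems quoted from descriptive set theory, beyond the closure properties of analytic sets, are the textbook ones in Fact~\ref{classical}.

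Subsection~\ref{genericsection} puts a Polish topology on the set of generic points. Subsection~\ref{actionablesection} shows that Borel anticliques are meager in it, which proves the theorem. Subsection~\ref{opensection}, which is not needed for the main result, obtains the other properness theorem of \cite{hyper} in the same way. The appendix states the quoted facts and proves one standard consequence of them.

The ingredients have precedents. The set of vertices and the observation about orbits are Zapletal's \cite[Claims 2.4 and 2.5]{hyper}. Proposition~\ref{space} adapts the usual proof that a Gandy--Harrington generic filter determines a point. A Polish space of generic filters is used in \cite[Corollary 6.10]{hyper}, and the Borelness of a set of generic points is commonly proved as it is here; see for example \cite[Lemma 2.7]{schilhan}. Corollary~\ref{criterion} is a variant of \cite[Corollary 3.5.4]{book} for analytic conditions. Such conditions occur in \cite[Section 5.3]{hyper}, with the density theorem already in hand. Schilhan \cite{schilhan} also derives properness and density from a common source, his universality property, under definability or absoluteness assumptions. The contribution here is the arrangement in which the orbit argument proves both statements at once, with no computation of the complexity of $I$. The density theorem of \cite{hyper} covers all countable families of analytic hypergraphs; I recover it only for the two classes treated below.

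Numbered references to \cite{hyper} follow the arXiv version. A set is $I$-positive if it is not in $I$, and all posets are ordered by inclusion. I assume $X\notin I$, as otherwise there are no conditions. A hypergraph with the empty sequence as an edge has no anticliques and can be discarded, so all edges are taken to be nonempty. A \emph{model} is a countable elementary submodel of $H_\theta$ for a large regular $\theta$. A poset $P$ is \emph{proper} if for a closed unbounded set of models $M$, every $p\in P\cap M$ has a \emph{master condition} $q\leq p$, meaning that $D\cap M$ is predense below $q$ for every dense set $D\subset P$ in $M$.

\section{Properness theorems}

\subsection{The space of generic points}
\label{genericsection}

In this subsection, $I$ is any $\sigma$-ideal on a Polish space $X$ such that each set in $I$ has a Borel superset in $I$. Write $Q$ for the poset of analytic $I$-positive sets, and let $M$ be a model containing the space $X$ and the ideal $I$.

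\begin{definition}
A filter $g$ on $Q\cap M$ is \emph{generic} if it meets every dense subset of $Q$ which belongs to $M$. A point of $X$ is \emph{generic} if it lies in all members of some generic filter. The set of generic points is denoted by $Z=Z_M$.
\end{definition}

\noindent As usual, every condition in $Q\cap M$ belongs to a generic filter, and a generic filter meets every set in $M$ which is dense below one of its members.

\begin{proposition}
\label{space}
The sets $A\cap Z$ for $A\in Q\cap M$ are nonempty Borel subsets of $X$. They form a basis of a Polish topology on $Z$ which refines the topology inherited from $X$.
\end{proposition}

\begin{proof}
For every $A\in Q\cap M$, the conditions which are included in $A$ or disjoint from $A$ are dense. Indeed, given $B\in Q$, either $B\cap A\in Q$, or $B\cap A$ is covered by a Borel set $N\in I$ and then $B\setminus N\in Q$. Therefore, for every generic filter $g$,
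\begin{equation}
\text{either $A\in g$, or some member of $g$ is disjoint from $A$.}\tag{$*$}
\end{equation}

Let $Y\subset 2^{Q\cap M}$ be the set of generic filters. Upward closure, directedness and genericity amount to countably many open requirements, so $Y$ is $G_\delta$ and hence Polish. The open sets $[A]=\{g\in Y\colon A\in g\}$ are nonempty. By $(*)$ and directedness, they form a basis of $Y$.

Say that $g\in Y$ \emph{converges} to $x\in X$ if every neighborhood of $x$ includes a member of $g$. Any two members of $g$ intersect, so $g$ has at most one limit. I claim that every $A\in g$ contains a limit of $g$. Choose a continuous surjection $f\colon\omega^\omega\to A$ in $M$, and for $t\in\omega^{<\omega}$ put $A_t=\{f(y)\colon t\subset y\}\in M$. Suppose that $A_t\in g$. As $I$ is a $\sigma$-ideal, the conditions included in one of the sets $A_{t^\frown n}$ are dense below $A_t$, so $A_{t^\frown n}\in g$ for some $n$. Recursion now gives $y\in\omega^\omega$ with $A_{y\restriction n}\in g$ for all $n$. By the continuity of $f$, the filter $g$ converges to $f(y)\in A$.

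Thus $g$ has a unique limit $\pi(g)$, and $\bigcap g=\{\pi(g)\}$. By $(*)$,
\[
\pi(g)\in A\iff A\in g\qquad\text{for all }A\in Q\cap M.
\]
It follows that $\pi$ is a bijection of $Y$ onto $Z$ which carries $[A]$ onto $A\cap Z$. It is continuous as a map into $X$, because a neighborhood of $\pi(g)$ includes some $A\in g$ and with it the image of $[A]$. The sets $A\cap Z$ are therefore Borel by the Lusin--Suslin theorem, Fact~\ref{classical}(2). Transferring the topology of $Y$ along $\pi$ completes the proof.
\end{proof}

From now on, $Z$ carries this topology.

\begin{corollary}
\label{criterion}
Suppose that for a closed unbounded set of models $M$, every set in $I$ meets $Z_M$ in a meager subset of $Z_M$. Then $P_I$ is dense in $Q$, and $P_I$ is proper.
\end{corollary}

\begin{proof}
Let $M$ be such a model and $A\in Q\cap M$. The set $A\cap Z$ is Borel in $X$. It is nonempty and open in $Z$, hence nonmeager, hence $I$-positive. So $A\cap Z\in P_I$. Since every $A\in Q$ belongs to such a model, $P_I$ is dense in $Q$.

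Now let $A\in P_I\cap M$, and let $D\in M$ be dense in $P_I$. Then $D$ is dense in $Q$, so $Z\subset\bigcup(D\cap M)$. Every condition below $A\cap Z$ must then have $I$-positive intersection with one of the countably many members of $D\cap M$. Thus $A\cap Z$ is a master condition below $A$.
\end{proof}

\subsection{Actionable hypergraphs}
\label{actionablesection}

\begin{definition}
\cite[Definition 2.1]{hyper}
A countable family $\cG$ of analytic hypergraphs on a Polish space $X$, and with it the ideal $I_\cG$, is \emph{actionable} if some countable group $\Gamma$ acts on $X$ in a Borel way so that
\begin{enumerate}
\item for $G\in\cG$ and $e\in G$, all vertices of $e$ lie in the same orbit;
\item $\cG$ is closed under the translations $G\mapsto\gamma\cdot G$ for $\gamma\in\Gamma$.
\end{enumerate}
\end{definition}

\begin{theorem}[Zapletal]
\label{main}
For every actionable $\sigma$-ideal $I$ on a Polish space $X$, the poset $P_I$ is proper. In addition, each analytic $I$-positive set has a Borel $I$-positive subset.
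\end{theorem}

\begin{proof}
Fix a family $\cG$ and an action of a group $\Gamma$ witnessing that $I$ is actionable. The following claim does not involve the action.

\begin{claim}
\label{vertices}
If $A\in Q$ and $G\in\cG$, then the set $A_G=\{e(0)\colon e\in G,\ \rng(e)\subset A\}$ belongs to $Q$.
\end{claim}

\begin{proof}
The set $A_G$ is analytic. If it were covered by a Borel set $N\in I$, then $A\setminus N$ would be an analytic $G$-anticlique. Such a set is in $I$ by Proposition~\ref{separation}, and $A\in I$ would follow.
\end{proof}

Let $M$ be any model containing $X$, $\cG$, $\Gamma$ and the action. Being countable, $\cG$ and $\Gamma$ are subsets of $M$. Each $\gamma\in\Gamma$ maps Borel $G$-anticliques to Borel $\gamma\cdot G$-anticliques, so it preserves $I$ and induces an automorphism of $Q$ which belongs to $M$. Consequently $\gamma$ permutes the generic filters, the set $Z$ is invariant, and $\gamma\cdot(A\cap Z)=(\gamma\cdot A)\cap Z$ for all $A\in Q\cap M$. In other words, $\Gamma$ acts on $Z$ by homeomorphisms.

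Let $G\in\cG$ and let $C$ be a Borel $G$-anticlique, not necessarily in $M$. By Corollary~\ref{criterion}, it suffices to show that $C\cap Z$ is meager in $Z$. Suppose not. Since $C\cap Z$ is Borel in $Z$, Fact~\ref{classical}(1) gives $A\in Q\cap M$ such that $(A\cap Z)\setminus C$ is meager. Every point $x\in A_G\cap Z$ lies on an edge of $G$ inside $A$. Some vertex of that edge is outside $C$, and this vertex is in the orbit of $x$, hence in $Z$. Therefore
\[
A_G\cap Z\ \subset\ \bigcup_{\gamma\in\Gamma}\gamma\cdot\bigl((A\cap Z)\setminus C\bigr).
\]
The right side is meager. The left side is nonempty and open, because $A_G\in Q\cap M$. This contradicts the Baire category theorem.
\end{proof}

\subsection{Nearly open hypergraphs}
\label{opensection}

The same space gives the second properness theorem of \cite{hyper}, whose original proof also relies on the density theorem.

\begin{definition}
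\cite[Section 2.3]{hyper}
An analytic hypergraph $G$ is \emph{nearly open} if each $e\in G$ admits open sets $O_i\ni e(i)$, for $0\neq i\in\dom(e)$, such that $e$ remains an edge when all these vertices $e(i)$ are replaced by arbitrary points of the respective sets $O_i$.
\end{definition}

\begin{theorem}[Zapletal]
Both conclusions of Theorem~\ref{main} hold for $I=I_\cG$ whenever $\cG$ is a countable family of nearly open hypergraphs on a Polish space $X$.
\end{theorem}

\begin{proof}
Let $M$ be a model containing $X$, $\cG$ and a countable basis of $X$. By Corollary~\ref{criterion}, it is enough to rule out that for some $G\in\cG$ and $A\in Q\cap M$, a Borel $G$-anticlique $C$ is comeager in $A\cap Z$. Such a set $C$ meets every condition in $Q\cap M$ below $A$.

Obtain $B$ from $A$ by removing all basic open sets $O\subset X$ with $A\cap O\in I$. Then $B\in Q\cap M$, and $B\cap O\in Q\cap M$ for every basic open set $O$ meeting $B$. By Claim~\ref{vertices}, $C$ meets $B_G$, so there is an edge $e\in G$ inside $B$ with $e(0)\in C$. Choose basic open sets $O_i$ for $e$ as in the definition. Each $B\cap O_i$ is a condition in $M$ below $A$, so it contains a point of $C$. These points and $e(0)$ form an edge inside $C$, a contradiction.
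\end{proof}

\section{Appendix: classical descriptive set theory}

All three parts of the following fact can be found in \cite{kechris}, in Sections 8 and 11, Theorem 15.1, and Theorem 28.5 respectively.

\begin{fact}
\label{classical}
In Polish spaces:
\begin{enumerate}
\item \textnormal{(Baire)} nonempty open sets are nonmeager, and every nonmeager Borel set is comeager in some nonempty open set;
\item \textnormal{(Lusin--Suslin)} the image of a Borel set under a continuous injection is Borel;
\item \textnormal{(Novikov; Lusin for two sets)} countably many analytic sets with empty intersection have Borel supersets with empty intersection.
\end{enumerate}
\end{fact}

The last proposition is well known, and it is an instance of the first reflection theorem. For completeness I derive it from separation, as in the classical proofs of hypergraph dichotomies; compare \cite{miller}. The space $X^{\leq\omega}$ is the topological sum of the spaces $X^n$ for $n\leq\omega$.

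\begin{proposition}
\label{separation}
If $G$ is an analytic hypergraph on a Polish space $X$, then each analytic $G$-anticlique $A$ extends to a Borel $G$-anticlique.
\end{proposition}

\begin{proof}
The analytic sets $E_n=\{e\in G\colon n\notin\dom(e)\text{ or }e(n)\in A\}$, for $n\in\omega$, have empty intersection. Take Borel sets $F_n\supset E_n$ with empty intersection. For $e\in G\setminus F_n$, the vertex $e(n)$ is defined and lies outside $A$. Hence
\[
T=\bigcup_n\{e(n)\colon e\in G\setminus F_n\}
\]
is an analytic set disjoint from $A$. Every edge lies outside some $F_n$, so it has a vertex in $T$. A second use of Fact~\ref{classical}(3) gives a Borel superset of $A$ disjoint from $T$, and this set is a $G$-anticlique.
\end{proof}

\end{document}
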